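\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\DL}{\mathcal{ALCHOIQ}}
\newcommand{\DLreg}{\DL_{\mathsf{reg}}}
\newcommand{\ret}{\mathsf{ret}}

\title{The Decidability of OWL with Fixpoint Connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\mu$-calculus is undecidable in the joint presence of inverse programs, graded modalities, and nominals, all of which the ontology language OWL provides. We keep these constructs and ask which fixpoint operators can be afforded. Let $\Gamma$ be any set of alternation-free graded $\mu$-calculus sentences that is closed under subsentences, and add its members as connectives to $\DL$, the core of OWL DL. We prove that the resulting logic is decidable if and only if every member of $\Gamma$ is expressible in graded propositional dynamic logic (PDL). The same criterion governs finite satisfiability, and it is effective for finite $\Gamma$. Thus this family of logics has a greatest decidable member, namely $\DL$ with regular role expressions. For the negative half, we show that a fixpoint which goes beyond PDL can test the well-foundedness of binary graphs. For the positive half, we solve a \emph{wiring problem} over finite and infinite graphs.
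\end{abstract}

\section{Introduction}

The description logics behind OWL combine \emph{inverse programs}, \emph{graded modalities}, and \emph{nominals}, but have no means of making inductive definitions. The natural remedy is to add the fixpoint operators of the $\mu$-calculus. This gives the \emph{fully enriched $\mu$-calculus}, which Bonatti and Peron proved undecidable \cite{BP04}. Bonatti, Lutz, Murano, and Vardi showed that giving up any one of the three constructs brings satisfiability down to \textsc{ExpTime} \cite{BLMV08}. They closed by asking whether any second-order feature can be added to OWL itself, and singled out transitive closure.

In this paper, we answer that question by a classification. We regard a fixpoint sentence as a \emph{connective}, whose propositions and programs are argument places. For example, $\mu x.\,p\vee\dia{a}x$ is reachability, $\mu x.\,[a]x$ is well-foundedness, and $\mu x.\,p\vee\dia{1,a}x$ is a recursion with a threshold. The arguments may use inverses, counting, and nominals freely. We show that a set of alternation-free connectives, closed under subsentences, preserves decidability \emph{exactly when all its members are expressible in graded PDL}. In this range, transitive closure can be added to OWL, and nothing beyond regular role expressions can. Figure~\ref{fig} summarizes the situation.

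\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Inverses, counting, nominals & Fixpoints & Satisfiability\\
\hline
any two & all & \textsc{ExpTime} \cite{BLMV08}\\
all three & all & undecidable \cite{BP04}\\
\hline
all three, with inclusions & $\Gamma$ within graded PDL & decidable\\
all three, with inclusions & every other $\Gamma$ & undecidable\\
\hline
\end{tabular}
\caption{Previous and new results. The set $\Gamma$ is alternation-free and closed under subsentences. The last two rows also hold for finite satisfiability.}
\label{fig}
\end{figure}

Regular role expressions were known to be decidable with any two of the three constructs, and with all three over quasi-forest models \cite{CEO09,Bed24}. Jung, Lutz, and Zeume proved decidability for fragments of $\mathcal{SHOIF}_{\mathsf{reg}}$ that restrict the expressions under a star \cite{JLZ20}. On finite structures, two-variable logic with counting is decidable with two forests \cite{CW16a} and undecidable with two linear orders \cite{CW16b}. Recently, Je\.z, Michaliszyn, and Witkowski decided finite satisfiability of two-variable logic with arbitrarily many successor relations \cite{JMW26}. These results concern particular logics. To our knowledge, no maximality theorem was known.

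The negative half of our result rests on a gap theorem: a least fixpoint over PDL is either definable in PDL or has a \emph{fork}, a gadget that tests well-foundedness. The closest precedent is the dichotomy of Lutz and Sabellek between linear Datalog and a branching gadget for ontology-mediated queries in $\mathcal{EL}$ \cite{LS19}. Like them, we pump minimal witnesses. Our formulas contain universal modalities and negation, so witnesses cannot be minimized by deleting facts. We instead construct infinite trees that have the required type but prove very little.

For the positive half, we reduce satisfiability to a wiring problem. Its finite version is solved by writing the number of cycle-free wirings as a signed sum and bounding the first nonzero count. This is also the plan of \cite{JMW26}, and we claim no priority for it. The elimination step is the dimension count of Lipshitz and Zeilberger \cite{Lip88,Zei90}. Infinite wirings need a separate argument, which shows that they can be grown from finite seeds.

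Section~\ref{s:logic} defines the logics and states the main theorem. Section~\ref{s:fork} proves the gap theorem, and Section~\ref{s:undec} derives undecidability from a fork. Section~\ref{s:red} reduces regular role expressions to the wiring problem, which Section~\ref{s:wiring} solves. Section~\ref{s:class} assembles the classification and shows that its finite-model part fails with alternation. Section~\ref{s:concl} concludes.

\section{Fixpoint Connectives}\label{s:logic}

A \emph{Kripke structure} has a nonempty set of states. It interprets propositions as sets of states, nominals as singletons, and atomic programs as binary relations. A \emph{program} is an atomic program $a$ or its inverse $a^-$. The formulas of $\DL$ are built from $\mathsf{true}$, propositions, and nominals by Boolean operators and graded modalities. The formula $\dia{n,\alpha}\varphi$ says that more than $n$ $\alpha$-successors satisfy $\varphi$. We write $[n,\alpha]\varphi$ for $\neg\dia{n,\alpha}\neg\varphi$, and omit $n$ when it is $0$.

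A \emph{specification} consists of finitely many formulas, called axioms, and finitely many inclusions $\alpha\sqsubseteq\beta$ between programs. A \emph{model} satisfies the inclusions, and satisfies every axiom at every state. \emph{(Finite) satisfiability} asks whether a specification has a (finite) model. Satisfiability of a formula $\varphi$ is expressed by the axiom $o\to\varphi$ with a fresh nominal $o$.

The logic $\DLreg$ adds formulas $\dia{\pi}\varphi$, where $\pi$ is a finite automaton over programs and tests $\psi?$. Such a formula says that some path accepted by $\pi$ leads to a state satisfying $\varphi$. We call it an \emph{eventuality}, and the path a \emph{witness}. The \emph{closure} of a set of formulas consists of their subformulas, including tests, and of the variants $\dia{\pi_q}\varphi$ of their eventualities with any initial state $q$. Transitive roles can be replaced by regular expressions in the usual way, so $\DLreg$ covers $\mathcal{SHOIQ}$ with transitive closure. \emph{Graded PDL}, henceforth PDL, is the fragment without inverses and nominals.

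The \emph{graded $\mu$-calculus} has literals, $\mathsf{true}$, $\mathsf{false}$, variables, $\wedge$, $\vee$, the modalities $\dia{n,a}$ and $[n,a]$ for atomic $a$, and the binders $\mu$ and $\nu$. It subsumes PDL. A sentence is \emph{alternation-free} if no $\mu$-subformula has a free variable bound by $\nu$, and vice versa. A \emph{connective} is an alternation-free sentence $\gamma(\bar p;\bar a)$ with propositions $\bar p$ and atomic programs $\bar a$. The term follows the usage for flat fixpoint logics \cite{SV10}.

For a set $\Gamma$ of connectives, $\DL(\Gamma)$ extends $\DL$ by the formulas $\gamma(\bar\varphi;\bar\alpha)$, where $\gamma\in\Gamma$, the $\varphi_i$ are formulas of $\DL(\Gamma)$, and the $\alpha_j$ are programs. To evaluate such a formula, evaluate $\gamma$ with $p_i$ interpreted by $\varphi_i$ and $a_j$ by $\alpha_j$. Every alternation-free sentence of the fully enriched $\mu$-calculus is an instance of a connective. Algorithms are only required to work on inputs of the logic, so $\Gamma$ need not be recursive.

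\begin{thm}\label{main}
Let $\Gamma$ be a set of connectives closed under subsentences. The following are equivalent:
\begin{enumerate}[\upshape(1)]
\item satisfiability in $\DL(\Gamma)$ is decidable;
\item finite satisfiability in $\DL(\Gamma)$ is decidable;
\item every member of $\Gamma$ is equivalent to a PDL formula.
\end{enumerate}
Given a finite $\Gamma$, it is decidable whether these conditions hold.
\end{thm}

In Sections~\ref{s:fork} and~\ref{s:undec}, a \emph{tree} is a finitely branching tree-shaped structure with one atomic program on each edge. It is \emph{regular} if it has finitely many subtrees up to isomorphism or, equivalently, is the unravelling of a finite structure. We use the following facts from \cite{KSV02}. Satisfiability in the graded $\mu$-calculus is decidable, truth is invariant under unravelling, and a satisfiable sentence has a tree model of bounded degree. By Rabin's theorem, it then has a regular one (see \cite{Tho90}). Hence sentences that agree on regular trees are equivalent.

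\section{Forks}\label{s:fork}

A \emph{context} is a regular tree in which finitely many leaves are designated as holes. A \emph{binary system} is a triple $G=(V,s_1,s_2)$ with $s_i:V\to V\cup\{*\}$. An element is \emph{well-founded} if no infinite path of $s_1$- and $s_2$-steps starts there. Given a context $C$ with two holes and a tree $E$, define trees $G_v$ by unfolding the equations
\[
G_*=E,\qquad G_v=C(G_{s_1(v)},G_{s_2(v)}).
\]
A \emph{fork} for a sentence $\gamma$ consists of a context $D$ with one hole, a context $C$ with two holes that have different parents, and a regular tree $E$, such that for every binary system $G$ and every $v\in V$,
\[
D(G_v)\models\gamma\quad\Longleftrightarrow\quad v\text{ is well-founded}.
\]

Consider a system of equations $x_i=\beta_i$, $1\le i\le n$. Each $\beta_i$ is a positive Boolean combination of variables, formulas $\dia{m,a}x_j$ and $[m,a]x_j$, and PDL formulas called \emph{parameters}. A connective is \emph{basic} if it or its negation is equivalent to the component $x_1$ of the least solution of such a system.

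\begin{thm}\label{gap}
If a basic connective is not equivalent to a PDL formula, then it or its negation has a fork.
\end{thm}

Fix a system, and let $\Theta$ be the closure of its parameters. For a node $w$ of a tree, let $\tau(w)\subseteq\Theta$ be the set of formulas true at $w$. Let $X(w)$ be the set of variables true at $w$ in the least solution. For a tree, these symbols refer to its root.

The set $\tau(w)$ is determined by the propositions at $w$ and by the programs and $\tau$-values of its children. By induction on formulas, a labelling that obeys this local rule is correct if every eventuality in a label has a finite witness according to the labels. This gives a gluing principle:
\begin{enumerate}
\item[(G)] Cut contexts out of trees, and glue roots into holes that had the same $\tau$-value, possibly infinitely often. If each context contains hole-free witnesses for all eventualities true at its root, then all nodes keep their $\tau$-values.
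\end{enumerate}
Indeed, a witness either stays in its context or reaches the root of the next one, where it can be completed.

Similarly, $X(w)$ is a monotone function $F_w$ of the $X$-values of the children. This function depends only on $\tau(w)$ and on the programs leading to the children. The labelling $X$ is the least one closed under all $F_w$. By finite branching, $X(w)$ is obtained by putting $\emptyset$ at all nodes of a sufficiently large depth and evaluating upwards.

We approximate $X$ by labellings $X_k$. Let $X_0(w)=\emptyset$. For a finite path starting at $w$, evaluate upwards along the path, using $X_k$ at all children off the path. Let $X_{k+1}(w)$ be the union of the results over all such paths. By induction, $X_k\subseteq X_{k+1}\subseteq X$.

For each $i$ and $k$, the property $x_i\in X_k(w)$ is definable on trees in PDL. In the induction step, an automaton guesses the path and the values on it. To check the value at a node, it needs the node's parameters and the number of $a$-children with $x_j\in X_k$, up to a fixed threshold. It then replaces the contribution of the child on the path by the guessed one. All of this information is available through tests.

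A \emph{prefix} is a finite nonempty set of nodes closed under parents. Its \emph{border} consists of the children of its nodes that lie outside it. The empty tree has \emph{rank} $0$. A finite tree has rank at most $r$ if, for some path from its root, all subtrees hanging off the path have rank at most $r-1$. The rank is at most the number of leaves. By induction on $r$, we have:
\begin{enumerate}
\item[(R)] If a prefix with root $w$ and rank at most $r$ is evaluated from border values contained in $X_k$, then the result is contained in $X_{k+r}(w)$.
\end{enumerate}

The next lemma takes the place of deleting a subtree.

\begin{lem}\label{weak}
There is $k_0$ such that, for every node $u$ of a regular tree, some regular tree $t_u$ satisfies $\tau(t_u)=\tau(u)$ and $X(t_u)\subseteq X_{k_0}(u)$.
\end{lem}

\begin{proof}
Let $S_\ell$ be the set of pairs $(\tau(w),X_k(w))$ with $X_k(w)=X_{k+\ell}(w)$, where $k\ge0$ and $w$ is a node of a regular tree. These finite sets decrease with $\ell$, so they equal a fixed set $S$ from some $\ell_0$ on. Put $k_0=n\ell_0$. The sequence $X_k(u)$ grows at most $n$ times. Hence every node $u$ has some $k\le k_0$ for which the pair $s(u)=(\tau(u),X_k(u))$ lies in $S$.

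It suffices to find, for each $s=(\tau,Y)\in S$, a regular tree with $\tau$-value $\tau$ and $X$-value contained in $Y$. Let $e=|\Theta|+1$. Since $s\in S_{k_0+e}$, there is a node $w$ with $\tau(w)=\tau$ and $X_{k_0+e}(w)\subseteq Y$. Let $Z_s$ consist of $w$ and one witness for each eventuality in $\tau$. This prefix of the subtree at $w$ has rank at most $e$.

Start with $Z_s$, glue $Z_{s(u)}$ in at each border node $u$, and repeat forever. The result is regular, and by (G) it keeps all $\tau$-values. Evaluate each piece separately, using the second component of $s(u)$ at a border node $u$. By (R), the root of each piece $Z_{(\tau',Y')}$ receives a subset of $Y'$. By monotonicity, the resulting labelling is closed under the functions $F$, so it contains $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Suppose that $x_1$ is not definable in PDL. Let $c$ be the number of triples $(\tau,h,d)$, where $\tau\subseteq\Theta$, $h$ is a set of variables, and $d$ maps sets of variables to $\{0,1\}$. As $X_{k_0+c}$ is definable, some regular tree $t$ has $x_1\in X(t)\setminus X_{k_0+c}(t)$.

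For a prefix $Z$ of $t$, obtain $t[Z]$ by replacing the subtree at each border node $u$ with $t_u$. This preserves $\tau$ on $Z$. We have $x_1\in X(t[Z])$ when $Z$ is large enough. Choose a minimal $Z$ with this property. By (R), its rank exceeds $c$.

Give each $u\in Z$ the triple $(\tau(u),h_u,d_u)$. Here $h_u$ is the $X$-value of $u$ in $t[Z]$. We set $d_u(Y)=1$ if $x_1$ results at the root when the value at $u$ is changed to $Y$ and the ancestors of $u$ are re-evaluated. The function $d_u$ is monotone, and $d_u(h_u)=1$. Moreover, $d_u(\emptyset)=0$. This is trivial at the root, and elsewhere the minimality of $Z$ gives $d_u(X(t_u))=0$.

Some $u_0\in Z$ has two incomparable descendants $u_1,u_2\in Z$ with the same triple $(\tau,h,d)$ as $u_0$. Otherwise, the nodes sharing the root's triple would lie on one path. The subtrees hanging off that path would omit this triple, and induction would bound the rank by $c$.

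Let $D$ be $t[Z]$ with a hole at $u_0$. Let $E$ be the subtree at $u_0$, and let $C_0$ be $E$ with holes at $u_1,u_2$. When its holes have $\tau$-value $\tau$, the context $C_0$ computes a monotone function $f$ on $X$-values. The equality of the triples gives
\begin{equation}\label{eq:fork}
f(h,h)=h,\qquad d(f(Y,h))=d(Y)=d(f(h,Y))\quad\text{for all }Y.
\end{equation}

Compose copies of $C_0$ into a context with at least $|\Theta|+3$ holes, no three of which are siblings, and fill the holes with $E$. Choose witnesses for the eventualities at the root. Each enters at most one hole, so two holes with different parents are entered by none. Reopen these two, and call the result $C$. Its function also satisfies \eqref{eq:fork}.

Let $G$ be a binary system. By (G), every $G_v$ has $\tau$-value $\tau$. Labelling every copy of $C$ as if its holes had value $h$ gives a solution, so $X(G_v)\subseteq h$. If $v$ is well-founded, then induction gives $X(G_v)=h$, and $x_1$ holds in $D(G_v)$.

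Suppose that an infinite path starts at $v$. Put $\emptyset$ at a sufficiently deep copy of $C$ on this path, put $h$ at the holes beside the path, and evaluate upwards. The result $Y$ contains $X(G_v)$. By \eqref{eq:fork}, $d(Y)=d(\emptyset)=0$. Hence $x_1$ fails in $D(G_v)$.
\end{proof}

\section{Undecidability}\label{s:undec}

\begin{thm}\label{undec}
If $\gamma$ or its negation has a fork, then satisfiability and finite satisfiability in $\DL(\{\gamma\})$ are undecidable.
\end{thm}

\begin{proof}
The logic has negation, so assume that $(D,C,E)$ is a fork for $\gamma$. Let $(u_i,v_i)_{i\in I}$ be an instance of Post's correspondence problem over an alphabet $A$ disjoint from $I$. Put $L_1=\{iu_i\mid i\in I\}^+$ and $L_2=\{iv_i\mid i\in I\}^+$. The instance is solvable iff some words $w_1\in L_1$ and $w_2\in L_2$ have the same projection to $I$ and the same projection to $A$.

Consider a set $V$ labelled by $I\cup A$, and hence divided into two sorts. Let $s_1,s_2,t:V\to V\cup\{*\}$ satisfy the following for $j=1,2$:
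\begin{enumerate}[(a)]
\item $s_j$ is injective, and its image omits a designated element of $V$;
\item $t$ is injective on each sort, and $t(v)$ is $*$ or has the sort of $v$;
\item every element of the binary system $G^j=(V,s_j,t)$ is well-founded;
\item $V$ carries a run of a finite automaton for $L_j$ along $s_j$, which starts at the designated element and accepts on reaching $*$.
\end{enumerate}
By (a) and (c), $s_j$ arranges $V$ in one finite chain, which spells a word $w_j\in L_j$ by (d). By (b) and (c), $t$ arranges each sort in one chain. It moves forward in both $s_j$-orders, since a backward step would close a cycle. So $w_1$ and $w_2$ have equal projections. Conversely, a solution gives (a)--(d) by identifying corresponding positions of $w_1$ and $w_2$.

It remains to express these conditions. Present $D$, $C$, and $E$ by disjoint finite graphs whose roots have no incoming edges, and in which all other nodes on the paths to holes have exactly one. Introduce pairwise exclusive markers for the nodes other than holes. The marker of the root of $C$ defines $V$. The marker of the root of $E$ is a nominal and defines $*$. The disjunction of these two serves as the marker of every hole.

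For each program $a$ of $\gamma$, take programs $a_0,a_1,a_2$ with $a_0\sqsubseteq a_1$ and $a_0\sqsubseteq a_2$. Require the following of every state marked by a node $m$ that is not a hole.
\begin{itemize}
\item It agrees with $m$ on the propositions of $\gamma$.
\item For $j=1,2$ and each $a$-edge from $m$ to $m'$, it has exactly one $a_j$-successor marked $m'$. It has no other $a_j$-successors.
\item For each such edge, it has an $a_0$-successor marked $m'$, unless $m'$ is the first hole of $C$.
\end{itemize}
The targets of the $a$-edges at $m$ have exclusive markers, because the holes of $C$ have different parents. From $v\in V$, following the path to the first hole with the programs $\bar a_j$ defines $s_j(v)$. The path to the second hole defines $t(v)$, independently of $j$. The unravelling from $v$ along $\bar a_j$ is $G^j_v$.

Steps along these paths, in either direction, are expressed by nested modalities with markers. With a second nominal for the designated element, this expresses (a), (b), and (d), apart from injectivity. For injectivity, require at each step of the paths that a state has at most one predecessor with the preceding marker. At the last step of $t$, require this separately for each sort of the element where the path began.

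Finally, require that every $v\in V$ is reached along the path of $D$ from a state satisfying $\gamma(\bar p;\bar a_1)\wedge\gamma(\bar p;\bar a_2)$. The two unravellings of that state are $D(G^1_v)$ and $D(G^2_v)$, so this expresses (c).

Thus every model yields a solution. A solution yields a finite model, with one copy of $E$ and with one copy of $C$ and of $D$ for each element of $V$.
\end{proof}

\section{From Regular Programs to Wirings}\label{s:red}

Fix finitely many \emph{colours}. Each colour has finitely many \emph{slots}, and each slot is directed towards one of the signs $+$ and $-$. A \emph{kind} has finitely many \emph{ports}, each with a colour and a sign. At a port, the slots directed towards its sign are \emph{entries} and the others are \emph{exits}. A kind also has a partial map from its entries to its exits.

A \emph{wiring} is a finite or countable set of \emph{tiles}, each of some kind, together with a perfect matching of their ports. Each matched pair, called a \emph{wire}, has equal colours and opposite signs. Loops and parallel wires are allowed. A slot of a wire is an exit at one end and an entry at the other. The maps of the tiles therefore combine into a partial function on the slots of all wires. Iterating this function from a slot gives the slot's \emph{thread}. A wiring is \emph{good} if every thread terminates.

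An instance of the \emph{wiring problem} consists of a finite list $Q$ and a finite set $T$ of kinds. A \emph{solution} is a good wiring with one tile for each member of $Q$ and any number of further tiles with kinds in $T$. The following is proved in Section~\ref{s:wiring}.

\begin{thm}\label{wiring}
It is decidable whether an instance of the wiring problem has a finite solution, and whether it has a solution.
\end{thm}

\begin{thm}\label{reg}
Satisfiability and finite satisfiability in $\DLreg$ are decidable.
\end{thm}

\begin{proof}
We compute finitely many instances such that the specification has a (finite) model iff one of them has a (finite) solution. Let $\Phi$ be the closure of the axioms. We may assume that a nominal occurs.

\emph{Descriptions.} In a model, select the following states for each state $w$:
\begin{itemize}
\item $n+1$ witnesses for each true $\dia{n,\alpha}\psi\in\Phi$;
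\item all $\alpha$-successors satisfying $\psi$, for each false $\dia{n,\alpha}\psi\in\Phi$;
\item for each true eventuality, the state reached by the first transition of a shortest witness, if there is a transition.
\end{itemize}
Let $N(w)$ be the set of selected states other than $w$. Its size has a computable bound $b\ge2$. Restrict attention to a finite or countable set of states that contains the nominals and is closed under $N$.

We use a variant of the chromatic colourings of \cite{PH05}. Choose numbers $\chi(w)\le2(b+b^2)+1$ such that $\chi(v)\ne\chi(w)$ for every $v\ne w$ in $N(w)\cup N(N(w))$. This is possible because a digraph of out-degree at most $r$ is $(2r+1)$-colourable. The \emph{label} of $w$ consists of the formulas of $\Phi$ true at $w$, the number $\chi(w)$, and the set $\chi(N(w))$. A label \emph{sees} another if its set contains the other's number. For $v\in N(w)$, we have $w\in N(v)$ iff the label of $v$ sees that of $w$. In that case, no other member of $N(w)$ has the label of $v$.

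The \emph{description} of $w$ records its label $\ell$, the programs that loop at $w$, and the chosen first step of each true eventuality. It also lists an item $(\ell',\eta)$ for each $v\in N(w)$, where $\ell'$ is the label of $v$ and $\eta$ is the set of programs from $w$ to $v$. An item is \emph{mutual} if $\ell'$ sees $\ell$, and \emph{one-sided} otherwise. We admit every description with the following properties, all of which hold in a model.
\begin{enumerate}[(i)]
\item The label $\ell$ contains the axioms and respects the Boolean operators. The sets of programs respect the inclusions and their inverses, and the loop set is closed under inverses.
\item The label $\ell$ sees all listed labels, but not itself. The label of a mutual item is listed only once.
\item A formula $\dia{n,\alpha}\psi\in\Phi$ is in $\ell$ iff more than $n$ of the items and the loop have program $\alpha$ and formula $\psi$. If $(\ell',\eta)$ is one-sided, $\alpha^-\in\eta$, and $\psi\in\ell$, then this formula is in $\ell'$.
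\item Eventualities are closed under acceptance and under prefixing a transition. This applies to tests, to the loop, and to every item in both directions. The chosen steps are legal, and those that stay at the state form no cycle.
\end{enumerate}

\emph{The instances.} Each description becomes a \emph{main} kind with one port per item. For a mutual item, the two signs of its colour stand for $(\ell,\eta,\ell')$ and $(\ell',\eta^-,\ell)$. The slots are the eventualities of either label, directed towards the end with that label.

A one-sided item has a sending port of colour $[\ell']$. The slots of this colour are the eventualities of $\ell'$ and an extra \emph{anchor}, all directed to the receiving end. Each main kind with label $\ell'$ has one receiving port of colour $[\ell']$. There are two auxiliary kinds of this colour. A \emph{junction} has two receiving ports and one sending port, and forwards every slot. A \emph{stub} has just a sending port.

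A main kind maps an eventuality by following the chosen steps until they accept, in which case the map is undefined, or leave through an item. The map is undefined on the anchor.

The list $Q$ ranges over lists of main kinds that have at most $b$ members of each label, and in which each nominal belongs to exactly one member. The set $T$ contains the auxiliary kinds and the main kinds whose label occurs $b$ times in $Q$. In both $Q$ and $T$, we allow only descriptions that list each label at most as often as it occurs in $Q$.

\emph{From a model to a solution.} Use one main tile per state, putting as many tiles of each label into $Q$ as allowed. Wire mutual items directly. Collect the one-sided items aimed at a state by a finite or infinite comb of junctions, ending in a stub if it is finite. Threads terminate because the witnesses were shortest.

\emph{From a solution to a model.} Take the main tiles as states. Anchor threads terminate, so every item points to a state with the listed label. Add the loops and edges that the descriptions prescribe.

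One repair is needed when $r>1$ one-sided items of a list point to the same state $v$. Give $v$ the union of their program sets. For $i=2,\dots,r$, give the programs occurring in at least $i$ of these sets to another state with the same label that this list does not otherwise use. There are enough such states in $Q$. The repair preserves the inclusions and the number of edges of each program. By (ii), edges prescribed by two different lists meet only as a matched pair of mutual items.

We check by induction that a formula of $\Phi$ holds exactly at the states whose labels contain it. For graded modalities, this follows from (iii). By (iv), every true eventuality is in the label. Conversely, the chosen steps for an eventuality in a label follow a thread, so they reach acceptance.

Both constructions preserve finiteness, and Theorem~\ref{wiring} applies.
\end{proof}

\section{The Wiring Problem}\label{s:wiring}

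\subsection{Finite solutions}

Let $W_N$ be the number of solutions on the tiles for $Q$ and $N$ numbered further tiles, and put $W(z)=\sum_N W_Nz^N/N!$. For paired variables $u_j,v_j$, let $\mathbb E$ be the linear functional on polynomials that sends $\prod_j u_j^{a_j}v_j^{b_j}$ to $\prod_j a_j!$ if $a_j=b_j$ for all $j$, and to $0$ otherwise. We apply it coefficientwise to power series in $z$.

\begin{lem}\label{count}
One can compute rational polynomials $P(\bar u,\bar v)$ and $R(z,\bar u,\bar v)$ with $W(z)=\mathbb E[Re^{zP}]$.
\end{lem}

\begin{proof}
A finite wiring is good iff its function on slots has no cycle. The cycles are disjoint. Hence the sum of $(-1)^{|S|}$ over all sets $S$ of cycles is $1$ for a good wiring and $0$ otherwise.

A \emph{marking} of a kind is a set of entries on which its map is defined and injective, together with their images. It gives each port a \emph{marked colour}, consisting of its colour and its set of marked slots. Call the port even or odd according to the size of this set. A wiring with a set $S$ of cycles is the same as a wiring of marked tiles that respects marked colours.

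To compute the sign, take an anticommuting generator for each marked entry and each marked exit. Let $A$ be the product of all pairs $xy$, where a tile maps the marked entry $x$ to the exit $y$. Let $B$ be the product of all pairs $yx$, where a wire joins the marked exit $y$ to the entry $x$. On each cycle, passing from $A$ to $B$ moves one generator past an odd number of others. So $A=(-1)^{|S|}B$.

For a port $p$, let $m_p$ be a signed product of its generators. Choose the order and the sign, depending only on the marked colour and the sign of the port, so that a wire from a $+$ port $p$ to a $-$ port $p'$ contributes $m_pm_{p'}$ to $B$. A tile contributes $\varepsilon\prod_p m_p$ to $A$, where the order of ports is fixed and $\varepsilon=\pm1$ depends only on the marked kind. The $m_p$ of even ports commute with everything. Thus $(-1)^{|S|}$ is the product of the $\varepsilon$'s and the sign of the permutation that arranges the odd ports into their matched pairs.

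Fix the marked tiles and sum over matchings. If two $-$ ports have the same odd marked colour, exchanging their partners reverses the sign, and the sum is $0$. So we need only consider markings in which a bounded number of tiles have odd ports. The matching of the even ports does not affect the sign. Write $u_j$ and $v_j$ for a $+$ port and a $-$ port of the $j$th even marked colour. Then $\mathbb E$, applied to the product of these variables, counts the matchings of the even ports.

Let $P$ be the sum, over the markings of kinds in $T$ without odd ports, of $\varepsilon$ times the product of the port variables. Let $R$ be the corresponding signed sum over the markings of $Q$, the sequences of $i$ further marked kinds with odd ports, and the matchings of all their odd ports. Each term of $R$ has weight $z^i/i!$, and $i$ is bounded as above. The product rule for exponential generating functions gives the claim.
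\end{proof}

\begin{lem}\label{finite}
It is decidable whether an instance has a finite solution.
\end{lem}

\begin{proof}
List the variables $\bar u,\bar v$ as $\xi_1,\dots,\xi_d$, and let $\xi_i'$ be the partner of $\xi_i$. The operators $\nabla_i=\partial_{\xi_i}-\xi_i'$ commute. A check on monomials gives $\mathbb E[\nabla_i g]=0$, and hence
\begin{equation}\label{eq:parts}
\mathbb E[f\,\nabla_i g]=-\mathbb E[(\partial_{\xi_i}f)\,g].
\end{equation}

For $a+|\beta|\le s$, the series $\partial_z^a\nabla^\beta(Re^{zP})$ equals $e^{zP}$ times a polynomial of degree $O(s)$ in $\bar\xi$. These $\binom{s+d+1}{d+1}$ polynomials lie in a space of dimension $O(s^d)$ over $\mathbb Q(z)$. By increasing $s$, we can therefore compute a nontrivial relation
\[
\sum_\beta\nabla^\beta L_\beta(Re^{zP})=0,
\]
where the $L_\beta$ are differential operators in $z$ with coefficients in $\mathbb Q[z]$. Choose a componentwise minimal $\beta$ with $L_\beta\ne0$. Multiply by $\xi^\beta$ and apply $\mathbb E$. By \eqref{eq:parts}, all other terms vanish, which leaves $L_\beta W=0$.

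Write $L_\beta=\sum c_{ij}z^i\partial_z^j$, and let $m$ be the least $i-j$ with $c_{ij}\ne0$. If $N$ is least with $W_N\ne0$, then the coefficient of $z^{N+m}$ gives
\[
\sum_{i-j=m}c_{ij}\,N(N-1)\cdots(N-j+1)=0.
\]
The left side is a nonzero polynomial in $N$. We compute its nonnegative integer roots and try all wirings of these sizes.
\end{proof}

\subsection{Annotations}

To treat infinite wirings, we separate the detours of a thread from its forward progress. This resembles the use of annotations for two-way automata \cite{Var98,BLMV08}.

In a good wiring, lift the thread of a slot $x$ to the universal cover of the multigraph of tiles and wires. This cover is a tree. Call $x$ \emph{returning} if the lifted thread comes back through its first wire, and let $\ret(x)$ be the slot in which it first does so. The partial map $\ret$ on a wire reverses direction and has no cycles.

The \emph{local run} from an entry $x$ of a tile is defined as follows. Apply the map of the tile. If the result is a returning exit $y$ at a port other than that of $x$, say that $x$ \emph{calls} $y$, and continue from the entry $\ret(y)$. Otherwise, stop. We have:
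\begin{enumerate}
\item[(A1)] If $x$ is returning, its local run ends at $\ret(x)$. Otherwise, the run ends where the map is undefined, or at a non-returning exit $x^+$ of another port.
\end{enumerate}
The \emph{orbit} of a non-returning slot is $x,x^+,x^{++},\dots$. A \emph{strand} is a class of non-returning slots whose orbits run through the same sequence of directed wires. We have:
\begin{enumerate}
\item[(A2)] On an entry strand $s$, the map $x\mapsto x^+$ is nowhere defined, or it maps all of $s$ into one exit strand $s^+$. Different entry strands at the same port have different images.
\end{enumerate}

An \emph{annotated colour} is a colour with an acyclic, direction-reversing partial map $\ret$ and a partition of the remaining slots of each direction into strands. An \emph{annotated kind} is a kind with annotated colours at its ports that satisfies (A1) and (A2). There are finitely many of both. Wirings of annotated kinds must respect the annotated colours.

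\begin{lem}\label{ann}
A wiring of annotated kinds is good iff it has no infinite sequence of calls and no infinite orbit.
\end{lem}

\begin{proof}
Suppose that the wiring is good. Induction on the length of threads shows that a returning $x$ reaches $\ret(x)$, and that $x^+$ and the slots called by $x$ occur later on the thread of $x$. So both relations decrease that length.

Conversely, induction along calls shows that a returning $x$ reaches $\ret(x)$. As $\ret$ is acyclic, every thread reaches a non-returning slot. It then follows the finite orbit of that slot, with finite detours.
\end{proof}

Calls and orbits never leave a tile through the port at which they entered. We use this repeatedly.

\subsection{Seeds}

A \emph{partial wiring} may leave ports \emph{open}. It is \emph{acyclic} if neither calls nor orbits form cycles. A strand is \emph{clean} if its orbit terminates without reaching an exit at an open port. Extensions keep clean strands clean. Attaching a tree of tiles at one open port preserves acyclicity.

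Fix a set $U$ of annotated kinds from $T$, intended as those that occur infinitely often. We regard the members of $Q$ as distinct from these. A \emph{$U$-colour} is the annotated colour of a port in $U$, and a \emph{type} is a strand of a $U$-colour. Draw an edge from $s$ to $s^+$ for each entry strand $s$ of each kind in $U$. Call $s$ \emph{terminal} if $s^+$ is undefined in some kind of $U$ that it enters.

A \emph{trap} is a strongly connected component of this graph without outgoing edges and without terminal types. Every type reaches a terminal type or a trap. A trap $\Delta$ is \emph{conservative} if, in every kind of $U$, each exit strand with type in $\Delta$ is the image of an entry strand with type in $\Delta$.

A \emph{chain} is a path of $U$-tiles with designated left and right open ports. Its other open ports are \emph{side ports}. It \emph{carries} $s$ to $t$ if the orbit entering on the left as $s$ leaves on the right as $t$. We allow the empty chain. Every path in the graph of types gives a chain that carries its first type to its last.

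A type $s'$ with the colour and direction of $s$ is a \emph{companion} of $s$ if every chain that carries $s$ also carries $s'$. By concatenation, a chain that carries $s$ to $t$ carries the companions of $s$ to companions of $t$. Moreover:
\begin{enumerate}
\item[(C)] For every $s$, some chain carries $s$ to a type $t$, and carries strands only to companions of $t$.
\end{enumerate}
To see this, take a chain that carries $s$ and as few other strands as possible.

An \emph{insulator} is a chain through which no orbit passes from right to left, and no sequence of calls passes in either direction. A chain containing an insulator is an insulator. A \emph{plug} is a finite tree of $U$-tiles with a designated open port from which no sequence of calls reaches another open port. Call $U$ \emph{viable} if the following hold.
\begin{enumerate}
\item[(U1)] There is a plug for each $U$-colour and each sign.
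\item[(U2)] For each trap, some insulator carries one of its types.
\item[(U3)] For each non-conservative trap, some kind of $U$ has two entry strands at different ports that have types in the trap and the same image.
\end{enumerate}
Viability is decidable. For (U1), compute as a least fixpoint the triples of a colour, a sign, and a set of entries whose calls can be contained in a finite tree. For (U2), compute the finitely many relations that calls and orbits induce between the ends of chains.

A \emph{socket} for a trap is an entry strand at an open port whose type is in the trap and whose companions at that port are all clean. A \emph{seed} for $U$ is a finite acyclic partial wiring of annotated kinds, with one tile for each member of $Q$ and further tiles from $T$, such that:
\begin{enumerate}
\item[(S1)] all open ports have $U$-colours;
\item[(S2)] all exit strands of tiles with kinds outside $U$ are clean;
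\item[(S3)] every trap has a socket, and the non-conservative traps have sockets at pairwise different ports.
\end{enumerate}

\begin{lem}\label{persist}
Let a finite partial wiring satisfy {\upshape(S2)} and have a socket for a conservative trap $\Delta$. Then every finite extension by $U$-tiles has a socket for $\Delta$ whose orbit contains the old socket.
\end{lem}

\begin{proof}
If the port of the socket has been closed, walk backwards from it through predecessors with types in $\Delta$. All companions of the strands on this walk are clean, so the walk does not repeat. It never meets an exit of a tile with kind outside $U$, because by (S2) the orbit of such an exit uses only old wires. Hence it ends at an open port.
\end{proof}

\begin{lem}\label{toseed}
If the instance has a solution, then some viable $U$ has a seed.
\end{lem}

\begin{proof}
Annotate the solution. Let $U$ be the set of annotated kinds that occur infinitely often, and call the tiles of other kinds \emph{rare}. Let $H$ be the finite set of wires visited by threads that start on wires of rare tiles. Let $B$ consist of the rare tiles, the wires of $H$, and their tiles. It is acyclic and satisfies (S1) and (S2).

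For (U1), take a port of the required colour and sign on a tile with no wire in $H$. The detours called from this port return to the tile, so they avoid rare tiles. The tile and the part of the universal cover that these detours visit form a plug.

Let $\Delta$ be a trap. The strands with types in $\Delta$, with the edges $s\to s^+$ across $U$-tiles, form an infinite, locally finite forest. Its roots enter rare tiles, so there are finitely many. By K\"onig's lemma, it has a ray $\dots\to s_2\to s_1\to s_0$ that ends in a root.

Unfold the segment from $s_n$ to $s_0$ into a chain. If this is not an insulator, then a thread from the wire of $s_0$ visits the wire of $s_n$ or of $s_{n-1}$. For calls from left to right, this is because the detours return. Since threads are finite, a large $n$ gives (U2).

If $\Delta$ is not conservative, the forest has infinitely many leaves, and hence infinitely many branching points. By K\"onig's lemma, we can choose the ray to pass through infinitely many of them. By (A2), the predecessors of a branching point enter at different ports. This gives (U3).

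It remains to obtain (S3). On each chosen ray, take the least $i$ such that the wire of $s_i$ is not in $H$. Then $s_i$ enters $B$ at an open port. Its companions follow the ray to the wire of $s_0$, so they are clean in $B$. Thus $s_i$ is a socket.

To separate the sockets, let $m$ be the number of traps. At each of these ports, attach the finite part of the universal cover spanned by long backward continuations of the rays that enter there. Make each non-conservative ray pass $2m$ branching points. Every other ray leaves its path at most once, so at least $m$ of its branches begin at distinct open ports. These are sockets, and we can select different ports for the non-conservative traps. Conservative traps keep a socket by Lemma~\ref{persist}.
\end{proof}

\begin{lem}\label{fromseed}
If a viable $U$ has a seed, then the instance has a solution.
\end{lem}

\begin{proof}
We give two operations that extend a seed to a seed. They add only $U$-tiles, so they preserve (S1), (S2), and the existence of sockets for conservative traps. Call the ports of the selected non-conservative sockets \emph{reserved}. As a trap is strongly connected, (U2) provides insulators between any two of its types.

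\emph{Closing ports and calls.} At each reserved port, attach the right end of an insulator that carries a type of the trap to the socket. Its left port becomes the reserved one. Attach plugs at all other open ports, including the side ports of these insulators. Now all old ports are closed, and no sequence of calls from an old tile reaches an open port.

\emph{Cleaning one strand.} First multiply the reserved ports. Attaching the tile from (U3) through a suitable chain replaces one socket by two at different new ports. So we may assume that every non-conservative trap has three reserved ports of its own.

Suppose that the orbit of the given strand now exits at an open port $p$. If its type reaches a terminal type, attach a chain and a tile that terminate it. Otherwise, attach an insulator that carries it into a trap $\Delta$, and let $p'$ be the right port of this insulator.

There is a socket for $\Delta$ at a port $q\ne p'$. If $\Delta$ is not conservative, use a reserved port other than $p$. If it is conservative, use Lemma~\ref{persist}. That socket is not at $p'$, because no orbit passes the insulator from right to left.

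Join $p'$ to $q$ by a new chain. It consists of a chain as in (C), followed by an insulator that carries the strand to the type of the socket. Everything that this chain carries arrives at a companion of the socket, and is therefore clean. In particular, the given strand is clean.

A new cycle would have to pass through the whole new chain, whose side ports are open. It would thus be an orbit passing from left to right, but all such orbits are clean. So acyclicity is preserved. No reserved port other than $p$ and $q$ has been closed, so (S3) still holds.

Now alternate between closing ports and calls, and cleaning all the finitely many strands present. In the union of the resulting seeds, every port is closed and every orbit is finite. The calls from any slot stay within a finite acyclic part. By Lemma~\ref{ann}, the union is a solution.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{wiring}]
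The finite case is Lemma~\ref{finite}. By Lemmas~\ref{toseed} and~\ref{fromseed}, it remains to decide whether a given viable $U$ has a seed. We reduce this to the finite case.

Extend annotated colours by a set of \emph{flagged} strands. Allow only kinds in which images of flagged entry strands are flagged. For kinds outside $U$, require that all exit strands are flagged.

Represent open ports by \emph{caps}. A cap has a single port, of a $U$-colour, and no flagged entry strand. It maps each returning entry $x$ to $\ret(x)$ and is undefined on the others. To enforce (S3), choose a socket type for each trap, and choose which sockets share a port. Add to $Q$ one cap for each of these ports, with the companions of its socket types flagged. There are finitely many choices. The added caps have flagged exits, so they cannot be wired to other caps.

By Lemma~\ref{ann}, a finite wiring of these kinds is good iff it is acyclic after the caps are removed. In that case, all flagged strands are clean, and we obtain a seed. Conversely, a seed gives a finite solution by flagging its clean strands and capping its open ports.
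\end{proof}

\section{The Classification}\label{s:class}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (3). For each connective in the input, find an equivalent PDL formula by enumeration, using the decidability of the graded $\mu$-calculus. Substitution translates the input into $\DLreg$, and Theorem~\ref{reg} gives (1) and (2).

If (3) fails, take a shortest $\gamma\in\Gamma$ without a PDL equivalent. All its proper subsentences have one, so $\gamma$ begins with a binder. Suppose that this is $\mu$; the other case is dual. By alternation-freeness, the maximal $\nu$-subformulas of $\gamma$ are sentences. Treat them and the literals as parameters, and introduce a variable for each remaining subformula. Nested least fixpoints equal simultaneous ones, so $\gamma$ is basic. By Theorems~\ref{gap} and~\ref{undec}, both (1) and (2) fail.

For finite $\Gamma$, process the sentences by increasing length, computing PDL equivalents. At a fixpoint sentence, run two searches in parallel. One looks for a PDL equivalent. The other looks for a regular tree with nodes $u_0,u_1,u_2$ as in the proof of Theorem~\ref{gap}, whose common triple has $d(h)=1$ and $d(\emptyset)=0$. This condition can be checked on a finite presentation. That proof shows that one of the searches succeeds. If the second does, there is a fork, and (1)--(3) fail.
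\end{proof}

For basic connectives, the proof does not use closure under subsentences. In particular, a single connective with only least or only greatest fixpoints can be added to $\DL$ iff it is definable in PDL.

Alternation-freeness cannot be dropped from the equivalence of (2) and (3). Let $\delta=[1,a]\mathsf{false}$, which says that there is at most one $a$-successor, and let
\[
\gamma_\infty=\mu y.\;p\vee\nu z.\bigl(\delta\wedge\dia{a}z\wedge\mu x.(\dia{c}y\vee\dia{a}x)\bigr).
\]
The second disjunct says that the $a$-path from the current state is unique and infinite, and that infinitely many of its positions have a $c$-successor in $y$. All proper subsentences of $\gamma_\infty$ are fixpoint-free.

\begin{prop}
The sentence $\gamma_\infty$ is not equivalent to a PDL formula, but finite satisfiability in $\DL(\{\gamma_\infty\})$ is decidable.
\end{prop}

\begin{proof}
Given a prefix-closed set $\mathcal T\subseteq\mathbb N^*$, take states $(F,i)$, where $F\subseteq\mathbb N^*$ is finite and $i\in\mathbb N$. Let $p$ hold when $F=\emptyset$. Give $(F,i)$ the $a$-successor $(F,i+1)$ and the $c$-successor $(F_i,0)$, where $F_i=\{\sigma j\in\mathcal T\mid\sigma\in F,\ j\le i\}$.

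Then $\gamma_\infty$ holds at $(F,i)$ iff no infinite branch of $\mathcal T$ meets $F$. One direction is an induction on the largest ordinal rank in $F$. For the other, a branch that meets $F$ meets almost all $F_i$, so the states without such a branch form a prefixed point. We have continuously reduced well-foundedness of trees, which is not Borel, to $\gamma_\infty$. Every PDL formula defines a Borel set of countable structures.

On a finite structure, the axioms
\[
q\to\delta\wedge\dia{a}q\wedge\dia{a^-}q,\qquad [a^*](\delta\wedge\dia{a}\mathsf{true})\to\dia{a^*}q
\]
force a fresh proposition $q$ to hold exactly on the $a$-cycles that consist of $\delta$-states. Given these axioms, $\gamma_\infty$ is equivalent to $\dia{((\delta?;a)^*;q?;c)^*}p$. Replace each instance of $\gamma_\infty$ in this way, and apply Theorem~\ref{reg}.
\end{proof}

\section{Conclusion}\label{s:concl}

We have determined which subsentence-closed families of alternation-free connectives can be combined with inverse programs, graded modalities, nominals, and program inclusions. Restricting the first three constructs led in \cite{BLMV08} to several incomparable decidable logics. Restricting the connectives leads to a single greatest one, for both finite and arbitrary models. For OWL, it is the extension by regular role expressions.

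Three questions remain. First, our procedure does not determine the complexity of $\DLreg$. Second, the classification does not cover fragments in which one program argument is required to be the inverse of another. Third, $\gamma_\infty$ shows that alternation admits further decidable connectives over finite models. It would be interesting to know whether the ability to test well-foundedness of binary graphs is the only source of undecidability there as well.

\end{document}
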